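\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\p{\partial}
\def\na{\nabla}
\def\e{\varepsilon}
\def\W{\mathcal W}
\def\N{\mathcal N}
\def\zl{z^{\mathrm{lin}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Alfv\'en waves with unequal dissipation]{Alfv\'en waves with unequal viscosity and resistivity: nonlinear stability and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform magnetic field stabilizes a conducting fluid by splitting a disturbance into two Alfv\'en waves that run apart. He, Xu and Yu proved that on $\R^3$ the admissible size of the disturbance does not depend on the dissipation, provided that the viscosity $\nu$ equals the resistivity $\eta$. We treat arbitrary $\nu,\eta\in[0,1]$ and obtain the following results.

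\noindent$\bullet$ Localized data of size $c\,(\min(\nu,\eta)/\max(\nu,\eta))^{1/2}$ give global solutions that stay close to the linear flow. For $\nu\le\eta$ this size is optimal.

\noindent$\bullet$ For data in $H^m$, $m\ge3$, without weights, the stability threshold is comparable to $(\nu\eta)^{1/4}\min\{1,(\nu/\eta)^{1/2}\}$ for all $\nu,\eta>0$. If $\nu\eta=0$, the uniform field is unstable in $H^m$.

\noindent$\bullet$ If $\nu=0<\eta$, instability occurs even for data that are small in the weighted spaces of He, Xu and Yu. So stability does not hold uniformly in $(\nu,\eta)$.

The proofs separate the traveling fronts from the slowly diffusing wake that they leave behind when $\nu\ne\eta$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a good conductor, magnetic field lines behave like stretched strings loaded with the fluid. Their vibrations are the waves found by Alfv\'en \cite{A}. Viscosity and resistivity both damp these waves, and they are rarely of the same strength. The magnetic Prandtl number $\nu/\eta$ is very small in liquid metals and very large in hot dilute plasmas. This paper studies how nonlinear stability depends on the two coefficients.

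Let $v$ be the velocity and $e_3+b$ the magnetic field, and write $x=(x_h,x_3)\in\R^3$. The incompressible MHD equations are
\begin{equation}\label{mhd}
\begin{split}
\p_tv+v\cdot\na v+\na p&=\nu\Delta v+(e_3+b)\cdot\na b,\\
\p_tb+v\cdot\na b&=\eta\Delta b+(e_3+b)\cdot\na v,\qquad \dv v=\dv b=0,
\end{split}
\end{equation}
where $0\le\nu,\eta\le1$. Put
\[
\mu=\frac{\nu+\eta}2,\qquad \kappa=\frac{\nu-\eta}2,\qquad \theta=\Big(\frac{\min(\nu,\eta)}{\mu}\Big)^{1/2}\quad(\mu>0).
\]
Then $\theta\le1$, and $\theta^2$ is comparable to $\min(\nu,\eta)/\max(\nu,\eta)$. The Els\"asser variables $z_\pm=v\pm b$ satisfy
\begin{equation}\label{els}
\p_tz_\pm\mp\p_3z_\pm+z_\mp\cdot\na z_\pm+\na p=\mu\Delta z_\pm+\kappa\Delta z_\mp,\qquad \dv z_\pm=0.
\end{equation}

We begin with a formal linear analysis. At frequency $\xi$ the eigenvalues are $-\mu|\xi|^2\pm(\kappa^2|\xi|^4-\xi_3^2)^{1/2}$. There are three cases.
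\begin{itemize}
\item[Case 1.] $|\xi_3|\gg\mu|\xi|^2$. There are two weakly damped waves, with speeds close to $\pm1$.
\item[Case 2.] $|\xi_3|\lesssim\mu|\xi|^2$ and $\theta\sim1$. Both modes are damped within about one wavelength.
\item[Case 3.] $|\xi_3|\ll\mu|\xi|^2$ and $\theta\ll1$. One mode does not travel, and decays only at the rate $\theta^2\mu|\xi|^2+\xi_3^2/(2\mu|\xi|^2)$.
\end{itemize}
A pulse of size $\e$ should therefore split into two \emph{fronts} and leave a \emph{wake} between them. The wake has amplitude $\e\mu(\mu t)^{-1/2}$ for $1\le\mu t\le\theta^{-2}$. It contains both $z_+$ and $z_-$, so separation does not weaken its self-interaction. The time integral of its amplitude is $\e/\theta$.

\subsection{Main theorem (first version) and previous works}

We write $z=(z_+,z_-)$, and all data are divergence free. We use the standard local theory. For $z_0\in H^m$, $m\ge3$, there is a unique maximal solution $z\in C([0,T^*);H^m)$. It depends continuously on $z_0$, and $T^*<\infty$ implies $\int_0^{T^*}\|\na z\|_{L^\infty}dt=\infty$.

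\begin{theorem}[First version]\label{T1}
There is an absolute constant $\e_0>0$ with the following property. If $0<\nu,\eta\le1$ and
\[
\|z_0\|_{L^2}+\|\langle x_3\rangle\na z_0\|_{H^5}\le\e_0\Big(\frac{\min(\nu,\eta)}{\max(\nu,\eta)}\Big)^{1/2},
\]
then the solution is global, and its $H^3$ norm stays below an absolute constant times the left-hand side.
\end{theorem}

\begin{remark}
For $\nu=\eta$ this contains the global existence theorem \cite[Theorem 1.1]{HXY}, with the same number of derivatives and weaker weights. The ideal case follows by letting $\nu=\eta\to0$. For each fixed Prandtl number, the smallness condition is independent of the size of the dissipation.
\end{remark}

We now review earlier results. Bardos, Sulem and Sulem \cite{BSS} treated the ideal system. He, Xu and Yu \cite{HXY} and Cai and Lei \cite{CL} obtained results uniform in $\nu=\eta$; see also \cite{WZ2,CCJL}. Wei and Zhang \cite{WZ1} allowed different coefficients, in weighted H\"older spaces, when $|\nu-\eta|$ is small compared with $\nu+\eta$.

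For arbitrary positive coefficients, the closest work is that of Jiang, Ren and Zhou \cite{JRZ}. In our normalization, and for a fixed Prandtl number, they prove stability for data of size $\mu^{2/3}$ in $H^m$. We replace $\mu^{2/3}$ by the optimal $\mu^{1/2}$, and by a constant for localized data. We also find the dependence on the Prandtl number. Thresholds for a two dimensional problem with partial dissipation are given in \cite{WYZZ}.

For $\eta=0<\nu$, global solutions on $\R^3$ were constructed in \cite{XZ,AZ,DZ}, under hypotheses that go beyond smallness in $H^m$. On $\R^2$, smallness in $H^2$ suffices \cite{DPZ}. We show that the three dimensional analogue of that stability result is false. For $\nu=0<\eta$, stability is known on the torus under symmetry assumptions \cite{JXY}, and the whole space case is singled out as open in \cite{JRZ}. We show that Sobolev stability fails in that case on $\R^3$.

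\subsection{The characteristic slabs}

For $j\in\mathbb Z$ let
\[
\Sigma_j=\{|x_3-j|<1\},\qquad \Sigma_j^\pm(t)=\{|x_3\pm t-j|<1\}.
\]
The slabs $\Sigma_j^\pm$ move with $z_\pm$. For a function space $Y$ on slabs and a time interval $[0,T]$, set
\[
\|h\|_{\ell^qY}=\big\|\,\|h\|_{Y(\Sigma_j)}\big\|_{\ell^q_j},\qquad
\|h\|_{\ell^q_\pm L^pY}=\Big\|\,\big\|\,\|h(t)\|_{Y(\Sigma_j^\pm(t))}\big\|_{L^p(0,T)}\Big\|_{\ell^q_j}.
\]
Without the sign, $\ell^qL^pY$ refers to the slabs $\Sigma_j$. Besides $L^r$ and $H^k$ we use
\[
\|h\|_{Y^k}=\|h\|_{L^6}+\|\na h\|_{H^{k-1}}.
\]

Let $\Delta_\lambda$, $\lambda\in2^{\mathbb Z}$, be Littlewood--Paley projections to $\lambda/2\le|\xi|\le2\lambda$. We measure localized data by the translation invariant norm
\[
\|h\|_{X^N}=\|h\|_{L^2}+\sup_\lambda\,(\lambda^{1/2}+\lambda^N)\|\Delta_\lambda h\|_{L^1_{x_3}L^2_{x_h}}.
\]
For $N\ge1$ it satisfies
\begin{equation}\label{emb}
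\|h\|_{X^N}\lesssim\sum_{|\alpha|\le N}\|\p^\alpha h\|_{L^1_{x_3}L^2_{x_h}},\qquad
\|h\|_{X^N}\lesssim\|h\|_{L^2}+\|\langle x_3\rangle\na h\|_{H^{N-1}}.
\end{equation}
Only the range $\lambda\le1$ in the second bound needs comment. There one combines $\|\Delta_\lambda h\|_{L^1L^2}^2\lesssim\|\Delta_\lambda h\|_{L^2}\|x_3\Delta_\lambda h\|_{L^2}$ with $\lambda\|x_3\Delta_\lambda h\|_{L^2}\lesssim\|h\|_{L^2}+\|x_3\na h\|_{L^2}$.

The wake eventually reaches the length $L_*=(\nu\eta)^{-1/2}$. We record the $L^1_{x_3}$ size of a function on intervals of that length by
\[
\N(h)=\sup_{i\in\mathbb Z}\sum_{|j-i|\le L_*}\|h\|_{H^3(\Sigma_j)}.
\]

\subsection{Main theorems (second version)}

Regularity indices are integers. Unless stated otherwise, constants depend only on them. Let $\zl$ be the solution of the linearization of \eqref{els} with data $z_0$.

\begin{theorem}[Localized data]\label{T2}
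Let $m\ge3$. There are $c,C>0$ such that, if $0<\nu,\eta\le1$ and $\e:=\|z_0\|_{X^{m+3}}\le c\,\theta$, then $T^*=\infty$ and, for all $t\ge0$,
\[
\|z(t)\|_{H^m}\le C\e,\qquad \|(z-\zl)(t)\|_{H^m}+\N\big((z-\zl)(t)\big)\le C\e^2/\theta .
\]
\end{theorem}

By \eqref{emb}, this implies Theorem \ref{T1}. For data that are not localized, define
\[
\delta_*(\nu,\eta)=(\nu\eta)^{1/4}\min\{1,(\nu/\eta)^{1/2}\}\sim(\theta\nu)^{1/2}.
\]

\begin{theorem}[Sobolev data]\label{T3}
Let $m\ge3$. There is $c>0$ such that, if $0<\nu,\eta\le1$ and $\|z_0\|_{H^m}\le c\,\delta_*(\nu,\eta)$, then $T^*=\infty$ and $\|z(t)\|_{H^m}\le2\|z_0\|_{H^m}$ for all $t\ge0$.
\end{theorem}

\subsection{Nonlinear instability above the thresholds}

\begin{theorem}[Sharpness]\label{T4}
Let $M\ge1$ and $N\ge3$. There is $C=C(M,N)$ such that, for all $0<\nu,\eta\le1$, some nonzero $z_0\in H^\infty$ satisfies
\[
\|z_0\|_{H^N}\le C\delta_*(\nu,\eta),\qquad \sup_{t<T^*}\|z(t)\|_{H^3}\ge M\|z_0\|_{H^N}.
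\]
If $\nu\eta\le1/C$, the same data satisfy
\[
\|z_0\|_{X^N}\le C\min\{1,(\nu/\eta)^{1/2}\},\qquad \sup_{t<T^*}\N\big((z-\zl)(t)\big)\ge M\|z_0\|_{X^N}.
\]
\end{theorem}

So Theorem \ref{T3} is optimal, up to a constant, for every pair $(\nu,\eta)$. The threshold in Theorem \ref{T2} is optimal for $\nu\lesssim\eta$ and small $\nu\eta$. No loss of derivatives can improve either threshold. After rescaling, the $H^m$ threshold for fixed coefficients and a strong field $B_0$ grows exactly like $|B_0|^{1/2}$. The power obtained in \cite{JRZ} is $1/3$.

\begin{theorem}[One coefficient vanishes]\label{T5}
\leavevmode
\begin{itemize}
\item[(a)] Let $\nu\eta=0$. For all $N$ and $\delta>0$ there is $z_0\in H^\infty$ with $\|z_0\|_{H^N}\le\delta$ and $\sup_{t<T^*}\|z(t)\|_{H^3}\ge1/\delta$.
\item[(b)] Let $0\le\sigma<3/2$. There is $m_0=m_0(\sigma)$ with the following property. For all $\eta\in(0,1]$, $N$ and $\delta>0$ there is $z_0\in C_c^\infty$ with $\|\langle x\rangle^\sigma z_0\|_{H^N}\le\delta$ such that $\sup_{t<T^*}\|z(t)\|_{H^{m_0}}\ge1/\delta$, both for $\nu=0$ and for all sufficiently small $\nu>0$.
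\end{itemize}
\end{theorem}

Hence the uniform field is Lyapunov stable in $H^m(\R^3)$ if and only if $\nu\eta>0$. For $1<\sigma<3/2$, the weight in (b) dominates those of \cite[Theorem 1.1]{HXY}. So the Sobolev stability that accompanies that theorem does not extend to all $(\nu,\eta)$ with a single smallness constant.

\subsection{Comments on the proof}\leavevmode

\noindent$\bullet$ {\bf Fronts and wake.} Following Wei and Zhang \cite{WZ1}, we define the fronts by deleting $\kappa\Delta z_\mp$ from the equations. We measure them by local energies summed in $x_3$, in the spirit of \cite{WZ2}. In \cite{WZ1} the coupling through $\kappa$ is a small perturbation. Here it stays in the principal part of the wake equation, and we compute the linear wake explicitly. What remains is small enough for an $L^2$ argument exactly when $\e\lesssim\theta$.

\smallskip
\noindent$\bullet$ {\bf Flux and interaction.} The $L^2$ argument uses the energy flux through characteristic hypersurfaces, as in \cite{HXY}. It also uses an interaction potential of Glimm's type \cite{G}, which was applied to MHD in \cite{DPZ,JRZ,WYZZ}. A loss $\theta^{-1}$ in such an estimate already appears in \cite{WYZZ}. Two points make our bounds sharp. We treat the pressure as a flux rather than a source, and we rewrite the cubic terms so that each contains $z_+$, $z_-$ and $v$.

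\smallskip
\noindent$\bullet$ {\bf Columnar data.} Data that vary slowly in $x_3$ (compare \cite{CG}) follow a $2\frac12$-dimensional dynamics. For $\nu\lesssim\eta$ this is the Euler equation, and we use stretching by a cellular flow, as in \cite{EM}. For $\nu\gg\eta$ it is magnetic relaxation, for which growing $2\frac12$-dimensional solutions were found in \cite{BFV}; see also \cite{MN}.

\smallskip
Section 2 proves the a priori estimates and Theorem \ref{T2}. Section 3 proves the other theorems.

\subsection{Further remarks}

Two questions are not settled here.

\textbf{(Problem 1)} Find the threshold for localized data when $\nu\gg\eta$. Our results place it between $c(\eta/\nu)^{1/2}$ and a constant.

\textbf{(Problem 2)} Decide whether small solutions are global when $\nu=0<\eta$. Theorem \ref{T5} shows that they need not stay small, but it does not distinguish large growth from blow-up.

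\section{Main a priori estimates}

In this section $0<\nu,\eta\le1$, $m\ge3$, $\e=\|z_0\|_{X^{m+3}}$ and $\tau=1+\mu t$. The Leray projection is $\PP$. By frequency truncation and continuous dependence, we may assume $z_0\in H^\infty$. Time norms are taken over $[0,T]$ with $T<T^*$.

\subsection{Ansatz for the method of continuity}

We decompose
\[
z=f+g+\varphi+w,\qquad f_\pm=e^{t(\mu\Delta\pm\p_3)}z_{0,\pm},\qquad g=\zl-f .
\]
The front $F=f+\varphi$ is defined by the linear equations
\begin{equation}\label{eqphi}
(\p_t\mp\p_3-\mu\Delta)\varphi_\pm+\PP(z_\mp\cdot\na F_\pm)=0,\qquad\varphi(0)=0.
\end{equation}
The remainder then satisfies
\begin{equation}\label{eqw}
(\p_t\mp\p_3-\mu\Delta)w_\pm-\kappa\Delta w_\mp+\PP\big(z_\mp\cdot\na(w+g)_\pm\big)=\kappa\Delta\varphi_\mp,\qquad w(0)=0.
\end{equation}
We measure $\varphi$ by
\[
\Phi=\sum_\pm\Big(\|\varphi_\pm\|_{\ell^1_\pm L^\infty H^{m+1}}+\mu^{1/2}\|\na\varphi_\pm\|_{\ell^1_\pm L^2H^{m+1}}\Big).
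\]
For a pair $h=(h_+,h_-)$, define the energy, the flux and the interaction by
\begin{align*}
\mathcal E&=\sup_t\|h\|_{L^2}^2+\int_0^T\big(\nu\|\na(h_++h_-)\|_{L^2}^2+\eta\|\na(h_+-h_-)\|_{L^2}^2\big)dt,\\
\mathcal F&=\sum_\pm\|h_\pm\|^2_{\ell^\infty_\mp L^2L^2},\qquad
\mathcal I=\int_0^T\sum_j\|h_+\|_{L^2(\Sigma_j)}^2\|h_-\|_{L^2(\Sigma_j)}^2\,dt,
\end{align*}
and let $\W[h]^2=\mathcal E+\theta\mathcal F+(\theta\mathcal I)^{1/2}$. Since $\min(\nu,\eta)=\theta^2\mu$, we have
\begin{equation}\label{Wuse}
\mathcal F^{1/2}\le\theta^{-1/2}\W[h],\qquad \mathcal I^{1/2}\le\theta^{-1/2}\W[h]^2,\qquad \|\na h\|_{L^2_{t,x}}\lesssim\theta^{-1}\mu^{-1/2}\W[h].
\end{equation}
Let $\W=\W[(\p^\alpha w)_{|\alpha|\le m}]$ and $\Lambda=\mu^{1/2}\theta^{3/2}$. Our ansatz is
\begin{equation}\label{ans}
\boxed{Z:=\frac\e\theta+\frac\Phi{\theta^2}+\frac\W\Lambda\le\delta_0,}
\end{equation}
with a small constant $\delta_0$. Since $\|\zl\|_{H^m}\le\|z_0\|_{H^m}\lesssim\e$, it implies $\|z_\pm\|_{L^\infty}\le1/4$. We shall prove that $\Phi/\theta^2+\W/\Lambda\lesssim Z^2$.

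\subsection{Preliminary estimates}

On a slab, Sobolev's inequality gives $H^k\subset Y^k\subset L^\infty$ for $k\ge2$, and
\begin{align}
\|uh\|_{H^k}+\|uh\|_{L^{3/2}}&\lesssim\|u\|_{Y^k}\|h\|_{H^k}&&(k\ge2),\label{prod}\\
\|[\p^\alpha,u\cdot\na]h\|_{L^2}&\lesssim\|\na u\|_{H^{k-1}}\|\na h\|_{H^{k-1}}&&(k\ge3,\ |\alpha|\le k).\label{comm}
\end{align}
Two slabs of opposite families overlap for a time at most $2$. Therefore
\begin{equation}\label{cross}
\|h\|_{\ell^\infty_\mp L^1Y^k}\lesssim\|h\|_{\ell^1_\pm L^\infty Y^k}.
\end{equation}

\begin{lemma}[Pressure]\label{Lp}
For $|\alpha|\ge1$ and $1\le p\le\infty$,
\begin{align*}
\|\p^\alpha\PP h\|_{\ell^1L^pL^2}&\lesssim\|h\|_{\ell^1L^pH^{|\alpha|}},\\
\|\p^\alpha(I-\PP)h\|_{\ell^1L^pL^2}&\lesssim\|h\|_{\ell^1L^pL^2}+\|\dv h\|_{\ell^1L^pH^{|\alpha|-1}}.
\end{align*}
\end{lemma}

\begin{proof}
Translations are uniformly bounded on the slab spaces, so convolutions with $L^1(\R^3)$ kernels are bounded. The low frequency parts of $\p^\alpha\PP$ and $\p^\alpha(I-\PP)$ have such kernels, because $|\alpha|\ge1$. The high frequency parts are smooth multipliers of order zero, applied to $\p^\alpha h$ or to $\na^{|\alpha|-1}\dv h$. The kernel of such a multiplier is the sum of an $L^1$ kernel and an $L^2$-bounded kernel supported in $|x|\le1$. The latter couples only neighboring slabs.
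\end{proof}

\begin{lemma}[Linear fronts]\label{Lf}
For $1\le r\le q$ and $k\ge0$,
\begin{equation}\label{heat}
\|e^{c\mu\lambda^2t}\na^ke^{\mu t\Delta}\PP\Delta_\lambda h\|_{\ell^1L^\infty L^q}\lesssim\lambda^{k+\frac2r-\frac2q}\langle\lambda\rangle^{1-\frac1q}\|\Delta_\lambda h\|_{L^1_{x_3}L^r_{x_h}}.
\end{equation}
Consequently,
\begin{equation}\label{f}
\|\tau^{1/16}f_\pm\|_{\ell^1_\pm L^\infty Y^{m+2}}+\|\tau^{9/16}\na f_\pm\|_{\ell^1_\pm L^\infty Y^{m+1}}\lesssim\e.
\end{equation}
\end{lemma}

\begin{proof}
On frequencies $|\xi|\sim\lambda$, the operator $\na^ke^{\mu t\Delta}\PP$ has a kernel bounded by $C\lambda^{3+k}\langle\lambda x\rangle^{-6}e^{-c\mu\lambda^2t}$. Apply Young's inequality in $x_h$. It remains to convolve in $x_3$ with $\lambda\langle\lambda x_3\rangle^{-2}$. The $L^q(j-1,j+1)$ norms of any translate of this function sum to $O(\langle\lambda\rangle^{1-1/q})$. This proves \eqref{heat}.

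For \eqref{f}, take $r=2$ and $q\in\{2,6\}$, and use $\tau^ae^{-c\mu\lambda^2t}\lesssim1+\lambda^{-2a}$. Each $\lambda\le1$ contributes $O(\e\lambda^{1/24})$, and each $\lambda\ge1$ contributes $O(\e\lambda^{-1/2})$.
\end{proof}

\begin{lemma}[Linear wake]\label{Lg}
We have
\begin{gather}
\|g\|_{L^1_t\ell^\infty Y^{m+1}}\lesssim\e/\theta,\qquad \|\tau^{-9/16}g\|_{L^1_t\ell^\infty H^{m+1}}\lesssim\e,\label{g1}\\
\theta^{1/2}\|g\|_{L^2_t\ell^\infty H^{m+1}}+\|\tau^{-1/16}g\|_{L^2_t\ell^\infty H^{m+1}}+\|g\|_{L^\infty_tH^m}\lesssim\e\mu^{1/2},\label{g2}\\
\|g_\mp\cdot\na g_\pm\|_{L^1_tH^m}\lesssim\e^2\mu^{1/2}\theta^{-1/2}.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
Put $n=\mu|\xi|^2$ and $\tilde n=\kappa|\xi|^2$, so that $n-|\tilde n|=\theta^2n$. Then $g=G(t)z_0$, where $G$ has the symbol
\[
\widehat G=e^{-nt}\big(e^{t\mathsf M}-e^{it\xi_3\mathsf J}\big),\qquad \mathsf M=i\xi_3\mathsf J-\tilde n\mathsf K,\quad
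\mathsf J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \mathsf K=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $A_\lambda=\mu\lambda^2(1+\mu\lambda^2t)^{-1/2}e^{-c\theta^2\mu\lambda^2t}$. We claim that, for $h$ with frequencies in $\lambda/2\le|\xi|\le2\lambda$,
\begin{equation}\label{G}
\|G(t)h\|_{L^\infty_{x_3}L^2_{x_h}}\lesssim A_\lambda\|h\|_{L^1_{x_3}L^2_{x_h}},\qquad
\|G(t)h\|_{L^2}\lesssim A_\lambda^{1/2}\|h\|_{L^1_{x_3}L^2_{x_h}}.
\end{equation}
If a symbol is bounded by a function of $\xi_3$ alone, these two operator norms are bounded by the $L^1$ and $L^2$ norms of that function. We split $\widehat G$ with a smooth cutoff $\chi(\xi_3/\mu\lambda^2)$, where $\chi=1$ on $[-8,8]$ and $\chi=0$ outside $[-16,16]$.

{\bf Step 1.} {\it The support of $\chi$.} Here $|\mathsf M|\lesssim n$. With $r^2=\tilde n^2-\xi_3^2$ and $\operatorname{Re}r\ge0$, we have $e^{t\mathsf M}=\cosh(rt)+r^{-1}\sinh(rt)\mathsf M$. If $|\tilde n|\ge n/2$ and $|\xi_3|\le n/4$, then $n/4\le r\le|\tilde n|-\xi_3^2/(2n)$. Otherwise $\operatorname{Re}r\le\sqrt{15}\,n/4$. Hence
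\[
|\widehat G|\lesssim e^{-cnt}+e^{-\theta^2nt-\xi_3^2t/(2n)}.
\]
Integration over $|\xi_3|\le16\mu\lambda^2$ gives \eqref{G} for this part.

{\bf Step 2.} {\it The support of $1-\chi$.} Here $|\xi_3|\ge2n$. We have $e^{t\mathsf M}=\cos(\omega t)+\omega^{-1}\sin(\omega t)\mathsf M$, where
\[
\omega=\xi_3(1-\tilde n^2/\xi_3^2)^{1/2}=\xi_3-\frac{\tilde n^2}{2\xi_3}+O(n^4/|\xi_3|^3).
\]
Taylor expansion gives
\[
\widehat G=-\frac{e^{-nt}}{\xi_3}\Big(\frac i2t\tilde n^2\mathsf Je^{it\xi_3\mathsf J}+\tilde n\sin(t\xi_3)\mathsf K\Big)+O\Big(e^{-nt/2}\frac{n^2}{\xi_3^2}\Big).
\]
This proves the second bound in \eqref{G}, and the first bound for the error term.

The main term is a sum of products of three factors. The first is a translation $e^{\pm it\xi_3}$. The second is $\tilde ne^{-nt}$ or $t\tilde n^2e^{-nt}$, whose kernel on $|\xi|\sim\lambda$ has $L^1$ norm $O(\mu\lambda^2e^{-c\mu\lambda^2t})$. The third is $(1-\chi(\xi_3/\mu\lambda^2))/\xi_3$. Its kernel in $x_3$ is a fixed multiple of $\operatorname{sgn}x_3$ minus a mollification of $\operatorname{sgn}x_3$, so it is uniformly bounded. This proves \eqref{G}.

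{\bf Step 3.} {\it Summation.} Let $\gamma=(\mu t)^{-1/4}\tau^{-1/4}$. Then $A_\lambda\le\mu\lambda^2$ and $A_\lambda\le\mu\gamma\,(\lambda+\lambda^{3/2})e^{-c\theta^2\mu\lambda^2t}$. We sum \eqref{G} over $\lambda$. For the $L^6$ norm we use Bernstein's inequality in $x_h$, which gives a factor $\lambda^{2/3}$. The result is
\begin{align*}
\|g\|_{\ell^\infty H^{m+1}}&\lesssim\e\mu\gamma\,(1+\theta^2\mu t)^{-1/4},&\|\na g\|_{H^m}&\lesssim\e(\mu\gamma)^{1/2},\\
\|g\|_{\ell^\infty Y^{m+1}}&\lesssim\e\mu\gamma\,(1+\theta^2\mu t)^{-7/12},&\|g\|_{H^m}&\lesssim\e\mu^{1/2}.
\end{align*}
Also $\|g_\mp\cdot\na g_\pm\|_{H^m}\lesssim\|g\|_{\ell^\infty Y^m}\|\na g\|_{H^m}$ by \eqref{prod}. The lemma now follows from the elementary bounds
\begin{gather*}
\int_0^\infty\frac{\mu\gamma\,dt}{(1+\theta^2\mu t)^{7/12}}\lesssim\theta^{-1},\qquad
\int_0^\infty\frac{\mu\gamma^{3/2}\,dt}{(1+\theta^2\mu t)^{7/12}}\lesssim\theta^{-1/2},\\
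\int_0^\infty\frac{\mu\gamma^2\,dt}{(1+\theta^2\mu t)^{1/2}}\lesssim\log\frac2\theta,\qquad
\int_0^\infty\mu\big(\gamma\tau^{-9/16}+\gamma^2\tau^{-1/8}\big)dt\lesssim1.\qedhere
\end{gather*}
\end{proof}

\subsection{Energy estimates for linear equations}

In the first proposition, $h_\pm$ may be finite arrays of vector fields.

\begin{proposition}\label{PW}
Let $\dv z_\pm=0$ and $|z_\pm|\le1/4$. Let $h_\pm\in C([0,T];H^\infty)$ be divergence free and satisfy
\[
\p_th_\pm\mp\p_3h_\pm+z_\mp\cdot\na h_\pm+\na q_\pm=\mu\Delta h_\pm+\kappa\Delta h_\mp+Q_\pm.
\]
Then $\W[h]^2\lesssim B$, where
\[
B=\|h(0)\|_{L^2}^2+\sup_t\Big|\int_0^t\!\!\int\sum_\pm Q_\pm\cdot h_\pm\Big|+\theta\sum_\pm\Big(\|Q_\pm\cdot h_\pm\|_{L^1_{t,x}}+\|q_\pm\|_{L^2_{t,x}}^2\Big).
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Balance laws.} Write $h_\pm=h_v\pm h_b$. The diffusion terms equal $\Delta(\nu h_v\pm\eta h_b)$. The densities $e_\pm(t,x_3)=\int|h_\pm|^2dx_h$ satisfy
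\[
\p_te_\pm\mp\p_3e_\pm+\p_3J_\pm=r_\pm,
\]
where
\begin{align*}
J_\pm&=\int\big(z_\mp^3|h_\pm|^2+2q_\pm h_\pm^3-2h_\pm\cdot\p_3(\nu h_v\pm\eta h_b)\big)dx_h,\\
r_\pm&=2\int\big(Q_\pm\cdot h_\pm-\na h_\pm:\na(\nu h_v\pm\eta h_b)\big)dx_h.
\end{align*}
Let $D=\nu|\na h_v|^2+\eta|\na h_b|^2$. Adding the two laws and integrating gives
\begin{equation}\label{en}
\|h(t)\|_{L^2}^2+4\int_0^t\!\!\int D=\|h(0)\|_{L^2}^2+2\int_0^t\!\!\int\sum_\pm Q_\pm\cdot h_\pm,
\end{equation}
so $\mathcal E\lesssim B$.

Since $\nu\eta\ge\theta^2\mu^2$, we have $2\mu|\na h_v||\na h_b|\le D/\theta$. Hence $\|r_\pm\|_{L^1_{t,x_3}}\lesssim B/\theta$. By Cauchy's inequality,
\[
|J_\pm|\le\tfrac12e_\pm+\rho_\pm,\qquad \rho_\pm=C\int(|q_\pm|^2+D)\,dx_h,\qquad \|\rho_\pm\|_{L^1_{t,x_3}}\lesssim B/\theta.
\]
Fix a smooth nondecreasing function $\Psi$, with $\Psi$ and $\Psi'$ bounded and $\Psi'\ge1$ on $[-2,2]$.

{\bf Step 2.} {\it The flux.} With $\Psi$ evaluated at $x_3-t-j$,
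\[
\frac d{dt}\int\Psi e_+\,dx_3=\int\Psi'(J_+-2e_+)+\int\Psi r_+\le-\int\Psi'e_++C\int(\rho_++|r_+|).
\]
Integrate in time, and argue symmetrically for $e_-$. This gives $\mathcal F\lesssim B/\theta$.

{\bf Step 3.} {\it The interaction.} Evaluate the $+$ quantities at $x_3$, the $-$ quantities at $y_3$, and $\Psi$ at $x_3-y_3$. Then
\begin{align*}
\frac d{dt}\iint\Psi e_+e_-&=\iint\Psi'(-2e_+e_-+J_+e_--e_+J_-)+\iint\Psi(r_+e_-+e_+r_-)\\
&\le-\iint\Psi'e_+e_-+C\mathcal E\sum_\pm\int(\rho_\pm+|r_\pm|).
\end{align*}
Integration in time gives $\mathcal I\lesssim\mathcal E^2+\mathcal EB/\theta\lesssim B^2/\theta$.
\end{proof}

The second proposition is stated in the frame that moves with a front. Write
\[
[\phi]_k=\|\phi\|_{\ell^1L^\infty H^k}+\mu^{1/2}\|\na\phi\|_{\ell^1L^2H^k}.
\]

\begin{proposition}\label{PF}
Let $\dv u=0$, and let $\phi$ be a smooth solution of
\[
\p_t\phi-\mu\Delta\phi+\PP(u\cdot\na\phi+Q_1+Q_2)=0,\qquad\phi(0)=0,
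\]
with $[\phi]_{m+1}<\infty$. Then $[\phi]_{m+1}\lesssim\mathcal R$, where
\[
\mathcal R=\|u\|_{\ell^\infty L^1Y^{m+1}}[\phi]_{m+1}+\|Q_1\|_{\ell^1L^1H^{m+1}}+\mu^{-1/2}\|Q_2\|_{\ell^1L^2H^m}+\|Q_1+Q_2\|_{\ell^1L^1L^{3/2}}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Lower order terms.} By \eqref{prod}, the norm of $u\cdot\na\phi+Q_1+Q_2$ in $L^1_tL^1_{x_3}L^{3/2}_{x_h}$ is $O(\mathcal R)$. Duhamel's formula and \eqref{heat}, with $r=3/2$ and $q=2$, give
\[
[\Delta_\lambda\phi]_m\lesssim\lambda^{1/3}\langle\lambda\rangle^{m+1/2}\mathcal R.
\]
Also $[\Delta_\lambda\phi]_m\lesssim\lambda^{-1}[\phi]_{m+1}$, because $\Delta_\lambda\phi$ is the convolution of $\na\phi$ with a kernel of $L^1$ norm $O(\lambda^{-1})$. So for every $K\ge1$,
\begin{equation}\label{low}
[\phi]_m\le C_K\mathcal R+CK^{-1}[\phi]_{m+1}.
\end{equation}

{\bf Step 2.} {\it Top order terms.} Write the equation as
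\[
\p_t\phi-\mu\Delta\phi+u\cdot\na\phi=Q_0-\PP Q_2,\qquad Q_0=(I-\PP)(u\cdot\na\phi)-\PP Q_1.
\]
Since $\dv(u\cdot\na\phi)=\p_iu^k\p_k\phi^i$, Lemma \ref{Lp} gives
\[
\|\na^{m+1}Q_0\|_{\ell^1L^1L^2}+\mu^{-1/2}\|\na^m\PP Q_2\|_{\ell^1L^2L^2}\lesssim\mathcal R.
\]
Let $\zeta_j(x_3)$ be a cutoff equal to $1$ on $\Sigma_j$ and supported in $\{|x_3-j|<2\}$. With all spatial norms taken over the latter slab, set
\begin{align*}
y_j&=\|\phi\|_{L^\infty H^{m+1}}+\mu^{1/2}\|\na\phi\|_{L^2H^{m+1}},\\
\mathcal R_j&=\|u\|_{L^1Y^{m+1}}y_j+\|\na^{m+1}Q_0\|_{L^1L^2}+\mu^{-1/2}\|\na^m\PP Q_2\|_{L^2L^2}.
\end{align*}
For $|\alpha|=m+1$, apply $\p^\alpha$ to the equation and test with $\zeta_j^2\p^\alpha\phi$. Integrate by parts in the transport term and use \eqref{comm}. In the term with $Q_2$, move one derivative onto the test function. This gives
\[
\|\zeta_j\p^\alpha\phi\|_{L^\infty L^2}^2+\mu\|\zeta_j\na\p^\alpha\phi\|_{L^2L^2}^2\lesssim\mu\|\na\phi\|_{L^2H^m}^2+\mathcal R_jy_j.
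\]
Take square roots and sum over $j$. By Cauchy--Schwarz, $[\phi]_{m+1}\lesssim[\phi]_m+(\mathcal R[\phi]_{m+1})^{1/2}$. We conclude by \eqref{low} with $K$ large.
\end{proof}

\subsection{Energy estimates on the fronts}

\begin{proposition}\label{Pphi}
$\Phi\lesssim\theta^2Z^2$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to treat $\varphi_+$. Apply Proposition \ref{PF} to \eqref{eqphi} in the frame of the slabs $\Sigma_j^+$, with
\[
u=F_-,\qquad Q_1=(F+g)_-\cdot\na f_+,\qquad Q_2=w_-\cdot\na f_++(g+w)_-\cdot\na\varphi_+.
\]
By \eqref{f} and \eqref{cross},
\begin{equation}\label{F}
\|F_\mp\|_{\ell^\infty_\pm L^1Y^{m+1}}\lesssim\|F_\mp\|_{\ell^1_\mp L^\infty Y^{m+1}}\lesssim\e+\Phi\le\theta Z.
\end{equation}
On each slab, \eqref{prod} gives
\begin{align*}
\|Q_1\|_{H^{m+1}\cap L^{3/2}}&\lesssim\|F_-\|_{Y^{m+1}}\|f_+\|_{Y^{m+2}}+\|g_-\|_{H^{m+1}}\|\na f_+\|_{Y^{m+1}},\\
\|Q_2\|_{H^m\cap L^{3/2}}&\lesssim\|w_-\|_{H^m}\|\na f_+\|_{Y^m}+\|(g+w)_-\|_{H^m}\|\na\varphi_+\|_{Y^m}.
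\end{align*}
By \eqref{F}, \eqref{f} and the second bound in \eqref{g1}, $Q_1$ contributes $O((\e+\Phi)\e)$ to $\mathcal R$.

For $Q_2$, put the first factors in $\ell^\infty_+L^2H^m$. By \eqref{Wuse} and \eqref{g2}, the norms of $w_-$ and $g_-$ there are $O(\theta^{-1/2}\W)$ and $O(\e\mu^{1/2}\theta^{-1/2})$. The norms of $\na f_+$ and $\na\varphi_+$ are $O(\e)$ and $O(\Phi)$ in $\ell^1_+L^\infty Y^m$. They are $O(\mu^{-1/2}\e)$ and $O(\mu^{-1/2}\Phi)$ in $\ell^1_+L^2Y^m$. Altogether,
\[
\Phi\lesssim(\e+\Phi)^2+(\mu\theta)^{-1/2}\W(\e+\Phi)+\e\theta^{-1/2}\Phi\lesssim\theta^2Z^2.\qedhere
\]
\end{proof}

\subsection{Energy estimates on the wake}

\begin{proposition}\label{Pw}
Under the ansatz \eqref{ans}, $\W\lesssim\Lambda Z^2$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{PW} to $h=(\p^\alpha w)_{|\alpha|\le m}$. By \eqref{eqw}, the components of $Q_+$ and $q_+$ are
\[
-[\p^\alpha,z_-\cdot\na]w_+-\p^\alpha(z_-\cdot\na g_+)+\kappa\Delta\p^\alpha\varphi_-,\qquad
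\p^\alpha(-\Delta)^{-1}\dv\dv\big(z_-\otimes(g+w)_+\big).
\]
The other sign is symmetric.

{\bf Step 1.} {\it Sources that contain a front.} We integrate over the slabs $\Sigma_j^-$, sum the front factor over $j$, and bound $w_+$ by its flux. By \eqref{prod}, \eqref{comm}, \eqref{f} and \eqref{g2}, the contributions to $\|Q_+\cdot h_+\|_{L^1_{t,x}}$ are bounded, up to constants, as follows:
\begin{align*}
[\p^\alpha,F_-\cdot\na]w_+&:\quad(\e+\Phi)\,\theta^{-1}\W^2,\\
\p^\alpha(f_-\cdot\na g_+)&:\quad\e\cdot\e\mu^{1/2}\cdot\theta^{-1/2}\W,\\
\p^\alpha(\varphi_-\cdot\na g_+)&:\quad\Phi\cdot\e\mu^{1/2}\theta^{-1/2}\cdot\theta^{-1/2}\W,\\
\kappa\Delta\p^\alpha\varphi_-&:\quad\mu\cdot\mu^{-1/2}\Phi\cdot\theta^{-1/2}\W.
\end{align*}
In the second line, $\tau^{1/16}f_-$ is paired with $\tau^{-1/16}\na g_+$.

{\bf Step 2.} {\it The other sources.} We use \eqref{g1}, \eqref{g3} and \eqref{Wuse}:
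\begin{align*}
[\p^\alpha,g_-\cdot\na]w_+\ \text{ and }\ \p^\alpha(w_-\cdot\na g_+)&:\quad\e\theta^{-1}\W^2,\\
\p^\alpha(g_-\cdot\na g_+)&:\quad\e^2\mu^{1/2}\theta^{-1/2}\W,\\
[\p^\alpha,w_-\cdot\na]w_+&:\quad\mathcal I^{1/2}\|\na w\|_{L^2_tH^{m-1}}\lesssim\W^3/\Lambda.
\end{align*}
The last line uses that the commutator vanishes for $\alpha=0$. By the definition of $Z$ and Proposition \ref{Pphi}, all seven bounds are $O(\Lambda Z^2\W)$.

{\bf Step 3.} {\it The pressure.} We have $\|q_+\|_{L^2_{t,x}}\lesssim\|z_-\otimes(g+w)_+\|_{L^2_tH^m}$. For $F_-\otimes(g+w)_+$ we use \eqref{F}, the flux and \eqref{g2}. For $w_-\otimes w_+$ we use $\mathcal I$. Each remaining product has a factor $g$, which we put in $L^2_t\ell^\infty H^m$, and we put the other factor in $L^\infty_tH^m$. This gives
\[
\theta^{1/2}\|q_+\|_{L^2_{t,x}}\lesssim(\e+\Phi)(\W+\e\mu^{1/2})+\W^2\lesssim\Lambda Z^2.
\]
Proposition \ref{PW} now yields $\W^2\lesssim\Lambda Z^2\W+\Lambda^2Z^4$, which proves the claim.
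\end{proof}

\subsection{Proof of the main a priori estimates and Theorem \ref{T2}}

We first check that $Z$ is finite and continuous in $T<T^*$. For $\W$ this holds because $w\in C([0,T];H^\infty)$. By Cauchy--Schwarz, $z\otimes F\in C([0,T];\ell^1H^k)$ for all $k$. Lemma \ref{Lp} and Duhamel's formula for \eqref{eqphi} then show that $\varphi_\pm$, in its moving frame, belongs to $C^1([0,T];\ell^1H^k)$. So $\Phi$ is finite and continuous.

At $T=0$ we have $Z=\e/\theta$. While \eqref{ans} holds, Propositions \ref{Pphi} and \ref{Pw} give $Z\le\e/\theta+CZ^2$. If $\e/\theta$ is small enough, continuity gives $Z\le2\e/\theta$ for all $T<T^*$. Hence
\[
\Phi\lesssim\e^2,\qquad\W\lesssim\e^2\mu^{1/2}\theta^{-1/2}.
\]
Since $z-\zl=\varphi+w$, the $H^m$ bounds follow, and so $T^*=\infty$. Finally, $L_*\le(\mu\theta)^{-1}$, and Cauchy--Schwarz gives
\[
\N(\varphi+w)\lesssim\Phi+L_*^{1/2}\W\lesssim\e^2/\theta.
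\]
This proves Theorem \ref{T2}.\qed

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{T3}}

We may assume $z_0\in H^\infty$. As long as $|z_\pm|\le1/4$, apply Proposition \ref{PW} with
\[
h=(\p^\alpha z)_{|\alpha|\le m},\qquad q_\pm=(\p^\alpha p)_{|\alpha|\le m},\qquad Q_\pm=(-[\p^\alpha,z_\mp\cdot\na]z_\pm)_{|\alpha|\le m}.
\]
Write $\W=\W[h]$. As in Steps 2 and 3 of Proposition \ref{Pw},
\[
\theta\|Q_\pm\cdot h_\pm\|_{L^1_{t,x}}\lesssim\theta\W^3/\Lambda\lesssim(\theta\nu)^{-1/2}\W^3,\qquad\theta\|q_\pm\|_{L^2_{t,x}}^2\lesssim\theta\mathcal I\le\W^4.
\]

For the signed term, define the trilinear form
\[
\mathcal T(u_1,u_2,u_3)=\sum_{1\le|\alpha|\le m}\int[\p^\alpha,u_1\cdot\na]u_2\cdot\p^\alpha u_3\,dx.
\]
By \eqref{comm}, $|\mathcal T(u_1,u_2,u_3)|\lesssim\sum_j\prod_{i}\|\na u_i\|_{H^{m-1}(\Sigma_j)}$. Substituting $2v=z_++z_-$ verifies the identity
\[
\mathcal T(z_-,z_+,z_+)+\mathcal T(z_+,z_-,z_-)=2\mathcal T(z_-,z_+,v)-2\mathcal T(v,z_+,z_-)+2\mathcal T(z_+,v,z_-).
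\]
Each term on the right contains $z_+$, $z_-$ and $v$. Therefore
\begin{equation}\label{signed}
\Big|\int_0^t\!\!\int\sum_\pm Q_\pm\cdot h_\pm\Big|\lesssim\mathcal I^{1/2}\|\na v\|_{L^2_tH^{m-1}}\lesssim(\theta\nu)^{-1/2}\W^3.
\end{equation}
We obtain $\W^2\lesssim\|z_0\|_{H^m}^2+\W^3/\delta_*+\W^4$. If $\|z_0\|_{H^m}/\delta_*$ is small, continuity gives $\W\lesssim\|z_0\|_{H^m}$ and $|z_\pm|<1/4$ on $[0,T^*)$. So $T^*=\infty$. Finally, \eqref{en} and \eqref{signed} give
\[
\|z(t)\|_{H^m}^2\le\|z_0\|_{H^m}^2+C\|z_0\|_{H^m}^3/\delta_*\le4\|z_0\|_{H^m}^2.
\]
This proves the theorem.\qed

\subsection{Two families of growing solutions}

Both constructions compare the solution with an approximate one in $L^2$. To pass to single slabs we use a consequence of Chebyshev's inequality. If $L\ge6$ and $\|y\|_{L^2(\R^3)}\le\delta L^{1/2}$, then
\begin{equation}\label{cheb}
\|y\|_{L^2(\Sigma_j)}\le2\delta\quad\text{for at least $L$ integers $j$ with }|j|\le L-1.
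\end{equation}
We write $D_\rho y=y(\cdot+\rho e_1)-y$. On a slab, $\|D_\rho y\|_{L^2}\le\rho\|\p_1y\|_{L^2}$.

\begin{proposition}[Columnar vortices]\label{PA}
There is an absolute constant $C_0$ with the following property. Let $S\ge C_0$, $e^{C_0S}\le R\le L$ and $a>0$. There is $z_0\in C_c^\infty$, supported in $\{|x_h|\le2R,\ |x_3|\le2L\}$, with $|\na^kz_0|\le C_ka$ for all $k$, such that whenever
\begin{equation}\label{condA}
\frac\nu a+\min\big\{(a\eta L^2)^{-1/2},(aL)^{-1}\big\}\le e^{-C_0S},
\end{equation}
either $T^*<\infty$, or for at least $L$ integers $|j|\le L$ and all $m\ge1$,
\[
\|z(S/a)\|_{H^m(\Sigma_j)}\ge c_m\,e^{(m/2-1)S}aR.
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it The profile.} The field $E=(-\sin x_1\cos x_2,\cos x_1\sin x_2)$ is a steady Euler flow on $\mathbb T^2$, with a smooth pressure $P$. Let
\[
\p_s\varrho+E\cdot\na\varrho=0,\qquad\varrho(0)=\sin x_1.
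\]
The symmetric part of $\na E$ has norm at most $1$. By induction on $k$, $|\na^k\varrho(s)|\le C_ke^{ks}$.

On the invariant line $x_1=0$, the quotient $\p_1\varrho/\sin x_2$ is constant along trajectories, and $\tan(x_2/2)$ grows like $e^s$. So $\p_1\varrho(S,0,x_2)\gtrsim e^S$ for $1\le x_2\le2$. Take $\rho=ce^{-S}$ with $c$ small. The bound on $\na^2\varrho$ gives
\begin{equation}\label{stretch}
D_\rho\varrho(S)\gtrsim1\quad\text{on }\{|x_1|\le\rho,\ 1\le x_2\le2\}+2\pi\mathbb Z^2.
\end{equation}

The field $U=(E,e^{-S}\varrho)$ solves the three dimensional Euler equations with pressure $P$. It has mean zero, and $|U|+|\na U|\lesssim1$ for $0\le s\le S$. We have $U=\curl A$ with $A=\curl(-\Delta)^{-1}U$. The derivatives of $A$ in $(s,x_h)$ up to order $3$ are $O(e^{CS})$. In this proof, $C$ does not depend on $C_0$.

{\bf Step 2.} {\it The approximate solution.} Let $\chi=\chi_0(x_h/R,x_3/L)$. Here $0\le\chi_0\le1$ is a fixed cutoff, equal to $1$ on $\{|x_h|,|x_3|\le1\}$ and supported in $\{|x_h|,|x_3|\le2\}$. With $s=a\chi t$, set
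\[
V=\curl\big[a\chi A(a\chi t,x_h)\big]=a\chi U(s,x_h)+a\na\chi\times(A+s\p_sA)(s,x_h),
\]
and take $(v_0,b_0)=(V(0),0)$. These data satisfy the stated bounds.

Each derivative of $\chi$ gains a factor $1/R$. For $t\le S/a$ we therefore have $|\na V|\lesssim a$, and
\[
\mathcal G:=\p_tV+V\cdot\na V+\na(a^2\chi^2P)-\nu\Delta V=O\big(e^{CS}(a^2/R+\nu a)\big).
\]
The residual $\mathcal G$ vanishes outside the support of $\chi$.

Assume $T^*=\infty$, and let $y^2=\|v-V\|_{L^2}^2+\|b\|_{L^2}^2$. By \eqref{mhd},
\[
\frac12\frac d{dt}y^2+\eta\|\na b\|_{L^2}^2\le Cay^2+\|\mathcal G\|_{L^2}\,y+\Big|\int\p_3V\cdot b\,dx\Big|.
\]
Since $\p_3V=\curl\p_3[a\chi A]$, the last term is at most
\[
Ce^{CS}aRL^{-1/2}\min\{\|b\|_{L^2},\|\na b\|_{L^2}\}.
\]
By Gronwall's inequality and \eqref{condA}, if $C_0$ is large,
\[
y(S/a)\le Ce^{(C-C_0)S}aRL^{1/2}\le e^{-2S}aRL^{1/2}.
\]

{\bf Step 3.} {\it Growth.} Let $t=S/a$, and take a slab given by \eqref{cheb} for $v-V$. On this slab, $\|v^3\|_{L^2}\lesssim e^{-S}aR$. Where $\chi=1$ we have $V^3=ae^{-S}\varrho(S)$. So \eqref{stretch} gives
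\[
\|D_\rho v^3\|_{L^2}\ge(ce^{-3S/2}-4e^{-2S})aR\gtrsim e^{-3S/2}aR.
\]
Hence $\|\p_1v^3\|_{L^2}\gtrsim e^{-S/2}aR$. The interpolation inequality $\|\p_1v^3\|_{L^2}^m\le\|v^3\|_{L^2}^{m-1}\|\p_1^mv^3\|_{L^2}$ completes the proof.
\end{proof}

\begin{proposition}[Twisted flux tubes]\label{PB}
For every $M\ge1$ there is $K\ge6$ with the following property. Let $\nu>0$, and suppose that
\begin{equation}\label{condB}
L\ge K,\qquad aL\ge K,\qquad a\le\nu/K,\qquad\nu\eta\le a^2/K.
\end{equation}
There is a smooth $z_0$, supported in $\{|x_3|\le2L\}$, with $|\na^kz_0|\le C_ka\langle x_h\rangle^{-3}$ for all $k$, such that either $T^*<\infty$, or at some time $T$,
\[
\|z(T)\|_{H^1(\Sigma_j)}\ge Ma\quad\text{for at least $L$ integers }|j|\le L.
\]
The constants $C_k$ do not depend on $M$.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it The profile.} Use polar coordinates $(r,\vartheta)$ for $x_h$. Let $E=\Omega(r)x_h^\perp$, where $\Omega$ is a smooth radial function, positive for $r<1$ and zero for $r\ge1$. Then $E\cdot\na=\Omega\p_\vartheta$, and $E\cdot\na E=\na P$ with $P\in C_c^\infty(\R^2)$. On $\R^2$, solve
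\[
\p_s\psi=E\cdot\na u,\qquad-\Delta u=E\cdot\na\psi,\qquad\psi(0)=\psi_0(r)\cos4\vartheta,
\]
where $\psi_0\in C_c^\infty((\frac12,2))$ and $\psi_0(1)\ne0$.

This system reads $\p_s\psi=-\mathcal K\psi$, with $\mathcal K\psi=-E\cdot\na(-\Delta)^{-1}\dv(E\psi)$. The operator $\mathcal K$ is bounded on every $H^k$. On $L^2$ it is self-adjoint and nonnegative, with kernel $\{\psi:E\cdot\na\psi=0\}$. So $\psi(s)$ is smooth and equals $\psi(0)$ for $r\ge1$. By symmetry it is a radial multiple of $\cos4\vartheta$. The function $u(s)$ is a radial multiple of $\sin4\vartheta$, and equals $c(s)r^{-4}\sin4\vartheta$ for $r\ge1$.

By the spectral theorem, $\psi(s)$ converges in $L^2$, as $s\to\infty$, to an element $\psi_\infty$ of the kernel. This limit is a radial multiple of $\cos4\vartheta$, so it vanishes for $r<1$. It therefore jumps across $r=1$, and $\p_1\psi_\infty\notin L^2$. We can thus fix $\rho>0$, and then $S$, such that
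\begin{equation}\label{sheet}
\|D_\rho\psi(S)\|_{L^2(\R^2)}\ge2M\rho.
\end{equation}
From now on, constants may depend on $S$, but not on $K$.

{\bf Step 2.} {\it The approximate solution.} If $\p_\vartheta^2\phi=-16\phi$, the field $\Gamma\phi=\phi e_3+\frac1{16}(\p_\vartheta\p_3\phi)x_h^\perp$ is divergence free. Let $\chi=\chi_0(x_3/L)$, where $0\le\chi_0\le1$ is a fixed cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $s=a^2\chi^2t/\nu$, set
\[
B=a\chi E+\Gamma\big(a\chi\psi(s)\big),\qquad V=\Gamma\big(\nu^{-1}a^2\chi^2u(s)\big),\qquad T=S\nu/a^2.
\]
Take $(v_0,b_0)=(V(0),B(0))$. These data do not involve $S$ and satisfy the stated bounds.

Write $\mathcal O(\beta)$ for a function supported in $|x_3|\le2L$ and bounded by $C\beta\langle x_h\rangle^{-3}$ for $t\le T$. The leading terms in \eqref{mhd} cancel by the equations for $\psi$ and $u$. Using \eqref{condB}, we find
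\begin{align*}
\mathcal G_1&:=\p_tV+V\cdot\na V=\mathcal O(a^4/\nu^2)=\mathcal O\Big(\frac{a^3}{\nu K}\Big),\\
\mathcal G_2&:=\na(a^2\chi^2P)-\nu\Delta V-B\cdot\na B=\mathcal O(a^2/L),\\
\mathcal G_3&:=-\p_3B=\mathcal O(a/L)=\mathcal O(a^2/K),\\
\mathcal G_4&:=\p_tB+V\cdot\na B-(e_3+B)\cdot\na V-\eta\Delta B=\mathcal O\Big(\frac{a^3+a^2}{\nu L}+\eta a\Big)=\mathcal O\Big(\frac{a^3}{\nu K}\Big).
\end{align*}
The residuals in the two equations of \eqref{mhd} are $\mathcal G_1+\mathcal G_2+\mathcal G_3$ and $\mathcal G_4$.

Sobolev's inequality gives $\|\mathcal G_2\|_{\dot H^{-1}}\lesssim\|\mathcal G_2\|_{L^{6/5}}\lesssim a^2L^{-1/6}$. Every Cartesian component of $\mathcal G_3$ has mean zero on the horizontal circles $|x_h|=r$. Poincar\'e's inequality on these circles gives $\|\mathcal G_3\|_{\dot H^{-1}}\le\|r\mathcal G_3\|_{L^2}$. Thus
\[
\|\mathcal G_2+\mathcal G_3\|_{\dot H^{-1}}\lesssim a^2L^{1/2}K^{-2/3}.
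\]

{\bf Step 3.} {\it The error.} Assume $T^*=\infty$. Let $v'=v-V$, $b'=b-B$ and $y^2=\|v'\|_{L^2}^2+\|b'\|_{L^2}^2$. Since $|\na V|\lesssim a^2/\nu$,
\begin{align*}
\frac12\frac d{dt}y^2+\nu\|\na v'\|_{L^2}^2\le{}&\Big|\int(b'\cdot\na B)\cdot v'\Big|+\Big|\int(v'\cdot\na B)\cdot b'\Big|\\
&+C\frac{a^2}\nu y^2+C\frac{a^3L^{1/2}}{\nu K}y+Ca^2L^{1/2}K^{-2/3}\|\na v'\|_{L^2}.
\end{align*}
After an integration by parts, the first integral is $O(ay\|\na v'\|_{L^2})$.

For the second integral we use a symmetry. The fields $V$ and $B$ are invariant under the rotation by $\pi$ about the $x_3$-axis, and by uniqueness so are $v$ and $b$. Hence the horizontal part $v'_h$ is odd in $x_h$, and $\|v'_h/r\|_{L^2}\le\|\na v'\|_{L^2}$. Also $r|\na B|\lesssim a$ and $|\p_3B|\lesssim a/L\le a^2/\nu$. So the second integral is $O(ay\|\na v'\|_{L^2}+a^2y^2/\nu)$.

Absorbing the terms with $\|\na v'\|_{L^2}$, we obtain
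\[
\frac d{dt}y^2\lesssim\frac{a^2}\nu\big(y^2+a^2LK^{-4/3}\big),\qquad\text{and so}\qquad y(T)\lesssim aL^{1/2}K^{-2/3}.
\]
On the slabs given by \eqref{cheb} for $b'(T)$, we have $B^3(T)=a\psi(S)$. By \eqref{sheet},
\[
\rho\|\p_1b^3(T)\|_{L^2(\Sigma_j)}\ge2M\rho a-CaK^{-2/3}.
\]
It remains to choose $K$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Put $R=1$ for the data of Proposition \ref{PB}. By \eqref{emb}, both families then satisfy
\begin{equation}\label{size}
\|z_0\|_{H^N}\le C_NaRL^{1/2},\qquad\|z_0\|_{X^N}\le C_NaRL.
\end{equation}
Let $M'$ be large in terms of $M$ and $N$, and let $K$ be given by Proposition \ref{PB} for $M'$.

{\bf Case 1.} $\nu/\eta\ge K^4$. Take $L=L_*$ and $a=K/L_*$. Then $L\ge(\nu/\eta)^{1/2}\ge K$, $a/\nu=K(\eta/\nu)^{1/2}\le1/K$ and $\nu\eta=a^2/K^2$. So \eqref{condB} holds. Moreover $aL^{1/2}=K\delta_*$ and $aL=K$.

{\bf Case 2.} $\nu/\eta<K^4$. Use Proposition \ref{PA}, with $S\ge C_0$ so large that $c_3e^{S/2}\ge M'$, and with
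\[
R=2e^{C_0S},\qquad L=\max(L_*,R),\qquad a=R^2\nu.
\]
Then $\nu/a=R^{-2}$ and $a\eta L^2\ge R^2$, so \eqref{condA} holds. Since $L\le RL_*$,
\begin{align*}
aRL^{1/2}&\le R^4\nu^{3/4}\eta^{-1/4}\le R^4K^2\delta_*,\\
aRL&\le R^4(\nu/\eta)^{1/2}\le R^4K^2\min\{1,(\nu/\eta)^{1/2}\}.
\end{align*}

In both cases the data have the required size. If $T^*<\infty$, then $\|\na z\|_{L^\infty}$ is unbounded, and both suprema in the theorem are infinite. Otherwise, at some time $T$ we have $\|z(T)\|_{H^3(\Sigma_j)}\ge M'aR$ for at least $L$ integers $|j|\le L$. Hence
\[
\|z(T)\|_{H^3}\ge\tfrac12M'aRL^{1/2}.
\]
If $\nu\eta\le R^{-2}$, then $L=L_*$. In that case
\[
\N(z(T))\ge M'aRL,\qquad\N(\zl(T))\lesssim L^{1/2}\|z_0\|_{H^3}\lesssim aRL.
\]
Comparison with \eqref{size} proves the theorem.\qed

\subsection{Proof of Theorem \ref{T5}}

As before, we may assume $T^*=\infty$.

{\it Part} (a). Choose $a$ so that $C_NaRL^{1/2}=\delta$. Then $\|z_0\|_{H^N}\le\delta$ by \eqref{size}. For fixed $R$ and $L\to\infty$, we have $a\to0$ and $aL\to\infty$.

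If $\nu=0$, fix $S$ and $R=e^{C_0S}$. Then \eqref{condA} holds for large $L$, and the $H^3$ norm reaches $ce^{S/2}\delta$. If $\eta=0<\nu$, fix $M$. Then \eqref{condB} holds for large $L$, and the $H^3$ norm reaches $cM\delta$. Since $S$ and $M$ are arbitrary, (a) follows.

{\it Part} (b). Let $\beta=(3/2-\sigma)/4$. Use Proposition \ref{PA} with $L$ large and
\[
R=L^\beta,\qquad a=L^{2\beta-2},\qquad e^{C_0S}=L^{\beta/2}.
\]
For $0\le\nu\le L^{-2}$, the left-hand side of \eqref{condA} is at most $L^{-2\beta}+\eta^{-1/2}L^{-\beta}$. So \eqref{condA} holds for large $L$. We then have
\begin{align*}
\|\langle x\rangle^\sigma z_0\|_{H^N}&\lesssim aRL^{\sigma+1/2}=L^{-\beta},\\
\|z(S/a)\|_{H^m}&\gtrsim e^{(m/2-1)S}aRL^{1/2}\ge L^{\frac{(m-2)\beta}{4C_0}-\frac32}.
\end{align*}
Fix an integer $m_0>2+6C_0/\beta$ and let $L\to\infty$. This completes the proof.\qed

\end{document}
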